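# Interval resolution global dimension: minor monotonicity, excluded minors, and all finite grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Escolar and Tada proved that the interval resolution global dimension of a finite poset does not increase on passing to a full subposet, and they classified the posets of dimension zero. We prove that the dimension is also monotone under contractions. For every $\ell$, the posets of dimension at most $\ell$ are characterized by finitely many excluded minors, each with at most $2\ell+4$ elements. For $\ell=1$ there are exactly fourteen. We also determine the dimension of every finite product of chains, extending Aoki's recent formula for two factors. This rests on a Sperner-type inequality for pairs of antichains.

## 1. Introduction

All posets are finite and nonempty, and $k$ is any field. A subset of a poset is *connected* if it is nonempty and its comparability graph is connected. An *interval* is a connected convex subset. For a convex set $X$, let $k_X$ be the representation with value $k$ on $X$, identity maps within $X$, and value $0$ elsewhere. Write
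$$\delta(P)=\text{int-res-gldim}\ k[P]$$
for the supremum of the lengths of minimal resolutions of finite-dimensional representations of $P$ relative to the interval modules $k_I$. We write $[m]$ for the chain with $m$ elements.

### Previous results

* Asashiba, Escolar, Nakashima and Yoshiwaki [AENY] proved that $\delta(P)$ is finite.
* Aoki, Escolar and Tada [AET] proved that $\delta(Q)\le\delta(P)$ for every full subposet $Q\subseteq P$. They also classified the posets with $\delta=0$.
* Aoki and Tada [AT] gave a reduction of posets that preserves $\delta$, computed $\delta$ for posets of tree type and of type $\tilde A$, and studied the classification in low dimension.
* Blanchette, Desrochers, Hanson and Scoccola [BDHS] proved that $\sup_m\delta(Q\times[m])$ is finite for every $Q$. When $Q$ is a grid, they showed that it is attained at $m=4|Q|+1$.
* Aoki [Ao] computed all Ext groups between simple modules over the endomorphism algebra of the interval modules. This expresses $\delta(P)$ as a maximum over "saturated pairs" of intervals and shows that it is independent of $k$. He evaluated the maximum for two-dimensional grids:
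$$\delta([m]\times[n])=\min\{2n,\,m+n-2\}-2\qquad(m\ge n\ge2).$$

### New results

A *contraction* is an order-preserving surjection $f:P\to Q$ with connected fibres such that every cover relation of $Q$ is the image of a relation of $P$. The basic example collapses an interval of $P$ to a point and gives the quotient the order generated by that of $P$. A *minor* of $P$ is a poset obtained from $P$ by repeatedly taking full subposets and images of contractions. These operations are familiar from the study of representation type [Lo].

**Theorem A.** *If $Q$ is a minor of $P$, then $\delta(Q)\le\delta(P)$.*

Full subposets alone do not give a finite list of obstructions, even to $\delta=0$: every crown has $\delta>0$, while all its proper full subposets have $\delta=0$. Minors give finite lists in every dimension.

To state this, let $S_{p,q}$ be the *star*, with an antichain of $p$ elements below a centre and an antichain of $q$ elements above it. Let $K_{p,q}$ consist of $p$ minimal elements, each below each of $q$ maximal elements. Let $T_1,\dots,T_4$ be the posets on $\{a_1,a_2,u,v,b_1,b_2\}$ generated by $a_1,a_2<u$, by $v<b_1,b_2$, and by the following relations.

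| Poset | Additional relations |
|---|---|
| $T_1$ | $a_1<b_1,\ a_2<b_2$ |
| $T_2$ | $u<b_1,\ a_2<b_2$ |
| $T_3$ | $u<b_1,\ a_2<v$ |
| $T_4$ | $u<b_1,\ a_2<v,\ a_1<b_2$ |

Finally, let $V$ be the six-element poset generated by $a_1,a_2<u<b$ and $a_2,a_3<v<b$.

**Theorem B.** *Let $\ell\ge0$. If $\delta(P)>\ell$, then $P$ has a minor $Q$ with $\delta(Q)>\ell$ that has at most $2\ell+4$ elements and no four-element chain. Hence the property $\delta\le\ell$ is characterized by finitely many excluded minors. The minimal excluded minors are:*

1. *for $\ell=0$, the four stars $S_{p,q}$ with $p+q=3$, and $K_{2,2}$;*
2. *for $\ell=1$, the five stars $S_{p,q}$ with $p+q=4$, and*
$$K_{3,2},\ K_{2,3},\ T_1,\ T_2,\ T_2^{\rm op},\ T_3,\ T_4,\ V,\ V^{\rm op}.$$

Part 1 is the classification of [AET] in another form. In part 2 the claim is that the list is complete; we do not claim that the individual examples are new.

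**Theorem C.** *Let $G=[n_1]\times\dots\times[n_d]$ with all $n_i\ge2$ and $R=\sum_i(n_i-1)\ge2$. Put $s=\lfloor R/2\rfloor$, and let $W_j$ be the coefficient of $z^j$ in $\prod_i(1+z+\dots+z^{n_i-1})$. Then*
$$\delta(G)=W_{s-1}+W_{s+1}-2.$$

For $d=2$ this is Aoki's formula. For $n,d\ge2$ it gives, for example,
$$\delta([n]^3)=\Big\lceil \frac{3n^2}{2}\Big\rceil-4,\qquad 
\delta([2]^d)=\binom d{\lfloor d/2\rfloor-1}+\binom d{\lfloor d/2\rfloor+1}-2 .$$

We also determine the stable value whose finiteness was proved in [BDHS].

**Theorem D.** *Every poset satisfies $\delta(P)\le2\,\mathrm{width}(P)-2$. If $Q$ is connected and its longest chain has $h$ elements, then*
$$\delta(Q\times[m])=2|Q|-2\qquad\text{for all } m\ge2h.$$
*For each $h\ge2$, the threshold $2h$ is best possible in general. If $Q$ is a grid with at least two elements, the equality holds exactly when $m\ge h+2$.*

Sections 2 and 3 replace Aoki's saturated pairs by more flexible objects, called witnesses, which need be neither convex nor saturated. Section 4 proves Theorems A and B. Section 5 proves the inequality for antichains, and Section 6 proves Theorems C and D.

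## 2. Witnesses

Write ${\uparrow}X$ and ${\downarrow}X$ for the upset and downset generated by $X$.

**Definition.** A *witness* in $P$ is a quadruple $(A,B;I,J)$ of subsets such that $I$ and $J$ are connected and:

* **(W1)** $A\subseteq I\setminus J$ and $B\subseteq J\setminus I$;
* **(W2)** $A\subseteq\min(I\cup J)$ and $B\subseteq\max(I\cup J)$;
* **(W3)** $A\subseteq{\downarrow}J$ and $B\subseteq{\uparrow}I$.

Its *size* is $|A|+|B|$. Let $w(P)$ be the largest size of a witness in $P$.

The definition is self-dual. Removing elements from $A$ or $B$, while keeping $I$ and $J$, gives another witness. If the size is positive, then $I\cup J$ is connected by (W3).

Call a witness of positive size *full* if it maximizes $|I|+|J|$ among all witnesses of that size. Thus full witnesses exist in every size from $1$ to $w(P)$. Put
$$\partial I=\min({\uparrow}I\setminus I).$$

**Lemma 2.1.** *Let $(A,B;I,J)$ be a full witness. Let $\Omega$ be the set of elements that are neither strictly below an element of $A$ nor strictly above an element of $B$. Then:*

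1. *$I$ is a component of $\Omega\setminus B$, $J$ is a component of $\Omega\setminus A$, and both are intervals.*
2. *$\min I\subseteq A\cup J$ and $\max J\subseteq B\cup I$.*
3. *Every element of $A$ is covered by an element of $J$, and every element of $B$ covers an element of $I$.*
4. *$B=\partial I$.*

*Proof.* The set $\Omega$ is convex and contains $I\cup J$. Moreover $A\subseteq\min\Omega$ and $B\subseteq\max\Omega$.

(1) The sets $\Omega\setminus B$ and $\Omega\setminus A$ are convex, and hence so are their components. Replacing $I$ and $J$ by the components containing them preserves (W1)–(W3). By fullness, this changes nothing.

(2) Suppose that $z\in\min I$ and $z\notin A\cup J$. An element of $\Omega$ strictly below $z$ would lie outside $B$, and hence in $I$ by (1). So $z$ is minimal in $\Omega$.

Take a shortest path $z=z_0,z_1,\dots,z_t$ from $z$ to $A\cup J$ in the comparability graph of $I\cup J$. If $z_t\in J$, the path lies in $\Omega\setminus A$, which forces $z\in J$. Hence $z_t\in A$. Put
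$$A'=(A\setminus\{z_t\})\cup\{z\},\qquad J'=J\cup\{z_1,\dots,z_t\}.$$
The set $J'$ is connected because $z_t\in{\downarrow}J$, and it is disjoint from $A'$. Also $I\cup J'=I\cup J$ and $z<z_1$. So $(A',B;I,J')$ is a witness of the same size with $|J'|>|J|$, a contradiction. The second inclusion is dual.

(3) For $a\in A$, choose $y\in J$ above $a$ and an upper cover $y'\le y$ of $a$. Then $y'\in\Omega\setminus A$, so $y'\in J$ by (1). The other statement is dual.

(4) Let $b\in B$, so that $b\in{\uparrow}I\setminus I$. Any $y\in{\uparrow}I$ with $y<b$ lies in $\Omega\setminus B$, and hence in $I$. Thus $B\subseteq\partial I$.

Suppose that $b'\in\partial I\setminus B$. It is not strictly below an element of $A$, by (W2). It is not strictly above an element of $B$, because $\partial I$ is an antichain. So $b'\in\Omega\setminus B$, and (1) gives $b'\in I$, a contradiction. ∎

## 3. The dimension in terms of witnesses

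**Theorem 3.1.** $\delta(P)=\max\{w(P)-2,\,0\}$.

The Ext computation in this section is a form of Aoki's theorem [Ao], whose proof also uses cancellation over a Boolean lattice. We give a short direct proof by a Koszul-type complex, in the spirit of the antichain resolutions of [IM]. Lemma 2.1 then lets us maximize over all witnesses.

Let $\Lambda$ be the endomorphism algebra of the direct sum of all interval modules. View $\Lambda$-modules as contravariant linear functors on the category of interval modules. For convex $X$, the functor $H_X=\operatorname{Hom}(-,k_X)$ is projective, because $k_X$ is the sum of the interval modules of the components of $X$. The simple modules are the one-dimensional functors $\mathsf S_I$ supported at a single interval $I$.

We use two known facts. The first is the relative Auslander formula (see [AENY]):
$$\delta(P)=\max\{\operatorname{gldim}\Lambda-2,\,0\}.\tag{3.1}$$
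Indeed, $M\mapsto\operatorname{Hom}(-,M)$ turns minimal interval resolutions into minimal projective resolutions. Since injective representations are interval-decomposable, the functors $\operatorname{Hom}(-,M)$ are exactly the kernels of maps between projective $\Lambda$-modules.

The second is [BBH, Proposition 5.5], applied to the components of $X$. For an interval $L$, the space $H_X(L)=\operatorname{Hom}(k_L,k_X)$ has a basis $\{\rho_C\}$ indexed by the connected sets $C$ that are both downsets of $L$ and upsets of $X$. The map $\rho_C$ is the identity on $C$ and zero elsewhere.

### A resolution of each simple module

Fix an interval $I$. For $A\subseteq\min I$ and $B\subseteq\partial I$, put
$$K_B=I\cup({\downarrow}B\setminus{\downarrow}I),\qquad X_{A,B}=K_B\setminus A.$$
Convexity of $I$ gives $\partial I\cap{\downarrow}I=\emptyset$. Hence $K_B\cap\partial I=B$ and $B\subseteq\max K_B$.

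The set $K_B$ is convex. To see this, let $x\le y\le z$ with $x,z\in K_B$. If $y\notin{\downarrow}I$, then $y\in{\downarrow}B\setminus{\downarrow}I$. If $y\in{\downarrow}I$, then $x\in I$, and so $y\in I$.

For $B'\subseteq B$, the set $K_{B'}=K_B\cap{\downarrow}(I\cup B')$ is a downset of $K_B$. In particular $I$ is a downset of $K_B$, so $\min I\subseteq\min K_B$. Thus $X_{A,B}$ is an upset of $K_B$, and it is convex.

Removing an element from $A$ gives an inclusion between the modules $k_{X_{A,B}}$, and removing an element from $B$ gives a quotient map. These maps commute. With the usual alternating signs, they define a complex of projectives
$$F_n=\bigoplus_{|A|+|B|=n}H_{X_{A,B}} .$$

**Lemma 3.2.** *$F_\bullet$ is a projective resolution of $\mathsf S_I$.*

*Proof.* Evaluate at an interval $L$, and first fix $B$. The space $H_{X_{A,B}}(L)$ is spanned by those $\rho_C\in H_{K_B}(L)$ with $C\cap A=\emptyset$. So the complex in the $A$-direction is a direct sum, over $C$, of the augmented chain complexes of the simplices on $(\min I)\setminus C$. Its homology is concentrated at $A=\emptyset$. A basis is given by the $\rho_C$ with $C\supseteq\min I$, or equivalently with $C\supseteq I$.

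We claim that such a $C$ exists if and only if $I$ is a downset of $L$ and $B\subseteq L$, and that then $C=L\cap K_B$.

Suppose $C\supseteq I$. As an upset of $K_B$, it contains $B$, so $B\subseteq L$. The set $I$ is a downset of $C$, and hence of $L$. Finally,
$$C\subseteq L\cap K_B\subseteq L\cap{\downarrow}(I\cup B)\subseteq C.$$
Conversely, suppose that $I$ is a downset of $L$ and $B\subseteq L$. Then $L\cap K_B=L\cap{\downarrow}(I\cup B)$ is a connected downset of $L$. It is an upset of $K_B$ because $L$ is convex. This proves the claim.

The maps in the $B$-direction send $\rho_{L\cap K_B}$ to $\rho_{L\cap K_{B'}}$. So the remaining complex is zero unless $I$ is a downset of $L$. In that case it is the augmented chain complex of the simplex on $L\cap\partial I$.

If $I$ is a proper downset of $L$, connectedness of $L$ gives an element $y\in L\cap({\uparrow}I\setminus I)$. An element of $\partial I$ below or equal to $y$ lies in $L$ by convexity. So the simplex is nonempty and the complex is exact. If $L=I$, the homology is $k$ in degree $0$. ∎

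### Proof of Theorem 3.1

Let $J$ be an interval. The space $\operatorname{Hom}_\Lambda(H_X,\mathsf S_J)$ is $k$ if $J$ is a component of $X$, and is zero otherwise. Therefore $\operatorname{Ext}^*_\Lambda(\mathsf S_I,\mathsf S_J)$ is computed by a complex with basis
$$\mathcal B=\{(A,B): J\text{ is a component of }X_{A,B}\},$$
graded by $|A|+|B|$. Its differential is the signed sum of all ways of adding one element while staying in $\mathcal B$.

Suppose $\mathcal B\neq\emptyset$. Let $N$ be the set of elements outside $J$ that are comparable with some element of $J$. Then $J$ is a component of $X$ exactly when $J\subseteq X$ and $N\cap X=\emptyset$. Put
$$A_0=N\cap I,\qquad A_1=(\min I)\setminus J,$$
$$B_0=J\cap\partial I,\qquad B_1=\{b\in\partial I:({\downarrow}b\setminus{\downarrow}I)\cap N=\emptyset\}.$$
Every $(A,B)\in\mathcal B$ satisfies
$$A_0\subseteq A\subseteq A_1,\qquad B_0\subseteq B\subseteq B_1.\tag{3.2}$$
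For such a pair, each $x\in J\setminus I$ satisfies $x\le b$ for some $b\in B$, and this $b$ belongs to the component $J$. Hence $J\subseteq K_{B_0}$. It follows that, conversely, every pair satisfying (3.2) has $J\subseteq X_{A,B}$ and $N\cap X_{A,B}=\emptyset$, and so lies in $\mathcal B$.

Thus $\mathcal B$ is a Boolean lattice, and the complex is a shifted augmented cochain complex of a simplex. It is exact unless $\mathcal B=\{(A_0,B_0)\}$. In that case its cohomology is $k$ in degree $|A_0|+|B_0|$.

The quadruple $(A_0,B_0;I,J)$ is a witness. Condition (W1) is clear. Condition (W2) holds because $I\cup J\subseteq K_{B_0}$, $A_0\subseteq\min K_{B_0}$ and $B_0\subseteq\max K_{B_0}$. Condition (W3) then follows from $A_0\subseteq N$ and $B_0\subseteq\partial I$. Hence $\operatorname{gldim}\Lambda\le w(P)$.

For the reverse inequality, let $(A,B;I,J)$ be a full witness, with $\Omega$ as in Lemma 2.1. Then $I$ and $J$ are intervals, $B=\partial I$, and $K_B\subseteq\Omega$.

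We check that $J\subseteq K_B$. Let $x\in J$. If $x\in{\downarrow}I$, then $x\notin B$, so $x\in I$ by Lemma 2.1(1). Otherwise $x\in{\downarrow}B$ by Lemma 2.1(2).

Now $J\subseteq K_B\setminus A\subseteq\Omega\setminus A$, so $J$ is a component of $X_{A,B}$ and $(A,B)\in\mathcal B$. By Lemma 2.1(2), (W1) and (W3), we have $A_1\subseteq A\subseteq A_0$. Also $B_0=\partial I$. So $\mathcal B$ is a single point, and
$$\operatorname{Ext}_\Lambda^{|A|+|B|}(\mathsf S_I,\mathsf S_J)\ne0 .$$
Thus $\operatorname{gldim}\Lambda=w(P)$, and (3.1) finishes the proof. ∎

## 4. Minors

### Proof of Theorem A

By Theorem 3.1 it suffices to show $w(Q)\le w(P)$. A witness in a full subposet of $P$ is a witness in $P$. So let $f:P\to Q$ be a contraction, and let $(A,B;I,J)$ be a full witness in $Q$.

The intervals $I$ and $J$ are connected in the Hasse diagram of $Q$. Cover relations lift and fibres are connected, so $f^{-1}I$ and $f^{-1}J$ are connected.

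Let $a\in A$. By Lemma 2.1(3), some $x\in f^{-1}(a)$ lies below an element of $f^{-1}J$. Choose a minimal element $\tilde a\le x$ of the fibre $f^{-1}(a)$. Since $a$ is minimal in $I\cup J$, the element $\tilde a$ is minimal in $f^{-1}(I\cup J)$. Choose $\tilde b$ dually for each $b\in B$. Then
$$\big(\{\tilde a:a\in A\},\ \{\tilde b:b\in B\};\ f^{-1}I,\ f^{-1}J\big)$$
is a witness in $P$ of the same size. ∎

### Proof of Theorem B

Put $n=\ell+3$, so that $\delta(P)>\ell$ if and only if $w(P)\ge n$.

For $p,q\ge1$, call a poset *reduced of type $(p,q)$* if it has a partition $A\sqcup M\sqcup B$, where $A$ consists of $p$ minimal elements, $B$ consists of $q$ maximal elements, $M$ is an antichain, and:

* **(R1)** $A$ lies in one component of $A\cup M$;
* **(R2)** $B$ lies in one component of $M\cup B$;
* **(R3)** $A\subseteq{\downarrow}B$ and $B\subseteq{\uparrow}A$.

Taking these two components as $I$ and $J$ gives a witness of size $p+q$. The star $S_{n,0}$ has a witness of size $n$: take $A$ to be the leaves, $B=\emptyset$, $I$ the whole poset and $J$ the centre. Dually, so does $S_{0,n}$.

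**The size bound.** Suppose $w(P)\ge n$, and take a full witness $(A,B;I,J)$ of size $n$. If $B=\emptyset$, restrict to $A\cup J$ and collapse $J$. This gives $S_{n,0}$, which has $n+1\le2n-2$ elements. The case $A=\emptyset$ is dual.

Otherwise, restrict to $I\cup J$ and collapse each component of $(I\cup J)\setminus(A\cup B)$. These components are convex and pairwise incomparable, so they become an antichain $M$. The elements of $A$ remain minimal and those of $B$ remain maximal. The images of $I$ and $J$ give (R1) and (R2).

Each $a\in A$ lies below an element of the image of $J$. That image is a connected subset of $M\cup B$ containing $B$, so it lies in ${\downarrow}B$. Together with the dual statement, this gives (R3). Thus $P$ has a reduced minor of some type $(p,q)$ with $p+q=n$.

Since $M$ is an antichain, at most $p-1$ of its elements are needed to connect $A$, and at most $q-1$ are needed to connect $B$. Deleting other elements of $M$ preserves (R3). We may therefore assume that $M$ is inclusion-minimal subject to (R1) and (R2), and then $|M|\le n-2$. The resulting minor has at most $2n-2=2\ell+4$ elements and no four-element chain. With Theorem A, this proves the general assertions.

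**The case $n=3$.** In type $(2,1)$ we have $M=\{u\}$ and $B=\{b\}$, and both $u$ and $b$ lie above both elements of $A$. The poset is $S_{2,1}$ if $u<b$, and $K_{2,2}$ otherwise. Type $(1,2)$ is dual.

**The case $n=4$.** If $|M|=1$, the same reasoning gives $S_{3,1}$, $K_{3,2}$, $S_{2,2}$, $S_{1,3}$ or $K_{2,3}$. So let $M=\{u,v\}$.

In type $(3,1)$, minimality of $M$ lets us label $A$ so that $u$ lies above exactly $a_1,a_2$ and $v$ lies above exactly $a_2,a_3$. The single element $b$ of $B$ lies above all three.

* If both $u$ and $v$ are below $b$, the poset is $V$.
* If exactly one is below $b$, the poset is isomorphic to $T_2$.
* If neither is below $b$, collapsing $\{a_2,b\}$ gives $S_{2,2}$.

Type $(1,3)$ is dual.

In type $(2,2)$, we may assume $a_1,a_2<u$ and $v<b_1,b_2$. By minimality of $M$, the element $u$ is below at most one $b_i$, and $v$ is above at most one $a_i$.

* Suppose $u$ is below no $b_i$ and $v$ is above no $a_i$. By (R3), we may relabel so that $a_1<b_1$ and $a_2<b_2$. With no further relation, the poset is $T_1$. If, say, also $a_1<b_2$, then collapsing $\{a_1,b_2\}$ gives $S_{2,2}$.
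* Suppose $u<b_1$ and $v$ is above no $a_i$. If $b_2$ is above exactly one $a_i$, the poset is $T_2$. If it is above both, deleting $u$ gives $K_{3,2}$. The dual case gives $T_2^{\rm op}$ or $K_{2,3}$.
* Suppose $u<b_1$ and $a_2<v$. The only undetermined relation is $a_1<b_2$, so the poset is $T_3$ or $T_4$.

Every listed poset is $S_{n,0}$, $S_{0,n}$, or reduced with $p+q=n$, and so has $\delta>\ell$. Hence the two lists characterize $\delta\le0$ and $\delta\le1$.

**The lists are irredundant.** A proper minor has fewer elements. So we need only check that no six-element poset in the second list yields a five-element one by a single deletion or by collapsing a single Hasse edge.

Each of the seven six-element posets has width at most three. In each, an element that is neither minimal nor maximal is comparable with only three others. Also, no three-element antichain has two incomparable upper bounds or two incomparable lower bounds. This rules out deletions.

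Their Hasse diagrams have maximum degree at most three, and no two vertices of degree three are adjacent. So collapsing an edge cannot produce a star with four leaves. All except $T_4$ have six edges, so a collapse leaves at most five, whereas $K_{3,2}$ and $K_{2,3}$ have six. Finally, $T_4$ contains two disjoint three-element chains, and one of them survives any edge collapse. ∎

## 5. Two antichains in a grid

Write $G=\prod_{i=1}^d\{0,\dots,c_i\}$, where $c_i=n_i-1$. The rank of $x$ is $|x|=\sum_i x_i$, and $e_i$ denotes the $i$-th unit vector. Keep $R$, $s$ and $W_j$ from Theorem C. Thus $W_j=W_{R-j}$ is the number of elements of rank $j$.

**Theorem 5.1.** *Let $A$ and $B$ be antichains in $G$. Suppose that every element of $A$ has an upper cover outside ${\uparrow}B$, and that every element of $B$ has a lower cover outside ${\downarrow}A$. Then*
$$|A|+|B|\le W_{s-1}+W_{s+1}.$$

For arbitrary disjoint antichains, the classical sharp bound is $W_s+W_{s+1}$. To improve it, we use the symmetric chain decomposition of [BTK], in the bracketing form of [GK], and sum over all $d!$ orders of the coordinates. An excess on a short chain for one order will be cancelled by a deficit on a long chain for another order.

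### The chain decompositions

The *block* of an index $i$ at $x\in G$ is the lattice path consisting of $x_i$ down steps followed by $c_i-x_i$ up steps. A *word* is a possibly empty list of distinct indices. Its path at $x$ is the concatenation of its blocks. Prefixes of words always consist of whole blocks.

Write
$$p\xrightarrow[x]{X}q$$
if the path of the word $X$ at $x$, started at height $p$, stays at height $\ge0$ and ends at height $q$. Call $X$ *closed* at $x$ if $0\xrightarrow[x]{X}0$.

Let $\pi$ be an *ordering*, that is, a word containing all $d$ indices. Position its path at $x$ so that the minimum height is $0$, and let $p$ and $q$ be the initial and final heights. Match each up step with the first later down step that returns to its starting height, if there is one. The unmatched steps are $p$ down steps followed by $q$ up steps.

If $q>0$, the first unmatched up step is the one leaving the last visit to height $0$. It is the first up step of its block, say block $i$. Changing it to a down step gives the path at $x+e_i$, with the same matched pairs and with parameters $(p+1,q-1)$. Call $x+e_i$ the *successor* of $x$. The inverse operation, defined when $p>0$, changes the last unmatched down step, which is the last down step of its block.

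This partitions $G$ into a set $\mathcal C_\pi$ of chains. The chain through $x$ has $p+q+1$ elements, with ranks from $|x|-p$ to $|x|+q$. These two ranks sum to $R$, since $q-p=R-2|x|$. The construction gives the following criterion.

**(S)** Let $\pi=L\,i\,M$ and $x_i<c_i$. Then $x+e_i$ is the successor of $x$ if and only if
$$p\xrightarrow[x]{L}x_i\quad\text{and}\quad c_i-x_i-1\xrightarrow[x]{M}q'$$
for some $p,q'\ge0$. In that case the chain through $x$ has $p+q'+2$ elements.

Call a chain *long* if it has at least three elements, and *short* otherwise. Each $\mathcal C_\pi$ has $W_{s-1}$ long chains and $W_s-W_{s-1}$ short chains. Put
$$\mathcal M_B=\{(\pi,C): C\in\mathcal C_\pi\text{ is long and }C\cap B=\emptyset\},$$
and define $\mathcal M_A$ in the same way. A chain meets an antichain at most once, so
$$\sum_\pi\ \sum_{C\in\mathcal C_\pi\text{ long}}\big(|C\cap A|+|C\cap B|\big)=2\,d!\,W_{s-1}-|\mathcal M_A|-|\mathcal M_B|.\tag{5.1}$$

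Put $c=(c_1,\dots,c_d)$. Replacing $x$ by $c-x$ and reversing $\pi$ traverses the path backwards, so it carries chains of $\mathcal C_\pi$ to chains of the reversed ordering. The pair $(c-B,c-A)$ again satisfies the hypotheses of the theorem. We refer to this symmetry as *duality*.

### Three observations

Let $a\in G$ and $t=a+e_j\in G$.

**(O1)** If $h\xrightarrow[a]{j}h'$, then $h+2\xrightarrow[t]{j}h'$. Words not containing $j$ have the same path at $a$ and at $t$.

**(O2)** Suppose an ordering $\pi'$ begins with $Zj$, where $Z$ is closed at $t$. The block of $j$ at $t$ begins with a down step. So it is the first block in which the path of $\pi'$ at $t$ goes below its initial height. Hence $t$ and $\pi'$ determine $Z$, $j$ and $a$.

**(O3)** Suppose $t\notin{\uparrow}B$. Let $C\in\mathcal C_{\pi'}$ be the chain through $t$. Suppose that either $t$ is the top of $C$, or its successor is $t+e_i$ with $a+e_i\in{\uparrow}B$. Then $C\cap B=\emptyset$. Indeed, no element $\le t$ lies in $B$, and every element of $C$ above $t$ is strictly above an element of the antichain $B$.

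### Proof of Theorem 5.1 for $R=2s$

The short chains are singletons of rank $s$. Let $\mathcal E_A$ be the set of pairs $(\pi,a)$ with $a\in A$ and $\{a\}\in\mathcal C_\pi$. Define $\mathcal E_B$ in the same way. We construct an injection $\mathcal E_A\to\mathcal M_B$.

Let $(\pi,a)\in\mathcal E_A$, so that $\pi$ is closed at $a$. Let $j$ be the first index in $\pi$ for which $t=a+e_j$ lies in $G\setminus{\uparrow}B$. It exists by hypothesis. Write
$$\pi=Z\,X\,j\,Y,$$
where $Z$ is the longest prefix that is closed at $a$ and does not contain $j$. For some $h\ge 0$ we have $0\xrightarrow[a]{X}h\xrightarrow[a]{jY}0$, and no nonempty prefix of $X$ is closed. Define
$$\pi'=Z\,j\,Y\,X.$$
By (O1),
$$h+2\xrightarrow[t]{ZjY}0\xrightarrow[t]{X}h.$$
So the chain $C\in\mathcal C_{\pi'}$ through $t$ has $2h+3$ elements, and it is long.

If $h=0$, then $t$ is the top of $C$. If $h>0$, the step leaving the last visit to height $0$ lies in a block $i$ of $X$, and the successor of $t$ is $t+e_i$. Since $i$ precedes $j$ in $\pi$, the choice of $j$ gives $a+e_i\in{\uparrow}B$. In both cases, (O3) shows that $(\pi',C)\in\mathcal M_B$.

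The pair $(\pi',C)$ determines $(\pi,a)$. First, $t$ is the element of $C$ of rank $s+1$. Next, (O2) gives $Z$, $j$ and $a$. Finally, position the path of $\pi'$ at $t$ with minimum $0$. Then $ZjY$ is the longest prefix ending at height $0$, which determines $Y$ and $X$.

Hence $|\mathcal E_A|\le|\mathcal M_B|$. By duality, $|\mathcal E_B|\le|\mathcal M_A|$. Adding the short chains to (5.1) gives
$$d!\,(|A|+|B|)=2\,d!\,W_{s-1}-|\mathcal M_A|-|\mathcal M_B|+|\mathcal E_A|+|\mathcal E_B|\le2\,d!\,W_{s-1}.$$
Since $W_{s-1}=W_{s+1}$, this is the required bound.

### Proof of Theorem 5.1 for $R=2s+1$

The short chains have two elements, of ranks $s$ and $s+1$. The hypothesis implies $A\cap{\uparrow}B=\emptyset$. So a short chain meeting both $A$ and $B$ has the form $\{a,a+e_i\}$ with $a\in A$ and $a+e_i\in B$. Let $\mathcal E$ be the set of pairs consisting of an ordering $\pi$ and such a chain in $\mathcal C_\pi$. We show that $|\mathcal E|\le2|\mathcal M_B|$.

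For each $a\in A$, fix an index $j=j(a)$ such that $t=a+e_j$ lies in $G\setminus{\uparrow}B$. Let $(\pi,\{a,a+e_i\})\in\mathcal E$. Then $j\ne i$, so $t_i=a_i$. Write $\pi=L\,i\,M$ and $g=c_i-a_i-1$. By (S),
$$0\xrightarrow[a]{L}a_i,\qquad g\xrightarrow[a]{M}0.$$
We split $\mathcal E$ into two classes and inject each into $\mathcal M_B$.

*Class 1: $j$ occurs in $L$.* Write $L=Z\,X\,j\,Y$, where $Z$ is the longest prefix that is closed at $a$ and does not contain $j$. Then $0\xrightarrow[a]{X}h\xrightarrow[a]{jY}a_i$ for some $h$, and no nonempty prefix of $X$ is closed. Define
$$\pi'=Z\,j\,Y\,i\,M\,X.$$
By (O1),
$$h+2\xrightarrow[t]{ZjY}t_i,\qquad g\xrightarrow[t]{M}0\xrightarrow[t]{X}h .$$

*Class 2: $j$ occurs in $M$.* Write $M=X\,j\,Y\,Z$, where $g\xrightarrow[a]{X}h\xrightarrow[a]{jY}0$ and $Y$ is as short as possible. Then $Z$ is closed. Define
$$\pi'=Z\,j\,Y\,L\,i\,X.$$
By (O1),
$$h+2\xrightarrow[t]{ZjY}0\xrightarrow[t]{L}t_i,\qquad g\xrightarrow[t]{X}h .$$

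In both classes, (S) shows that the chain $C\in\mathcal C_{\pi'}$ through $t$ has $2h+4$ elements and that the successor of $t$ is $t+e_i$. Since $a+e_i\in B$, (O3) gives $(\pi',C)\in\mathcal M_B$.

We check injectivity on each class. The elements of $C$ of ranks $s+1$ and $s+2$ determine $t$ and $i$, and hence $g$. Then (O2) determines $Z$, $j$ and $a$.

* In Class 1, $Y$ is the word between $j$ and $i$. Among the prefixes of the word after $i$, the longest whose path leads from height $g$ to height $0$ is $M$. The remainder is $X$.
* In Class 2, $X$ is the word after $i$, and it determines $h$. Among the prefixes $Y'$ of the word between $j$ and $i$, the shortest with $h\xrightarrow[a]{jY'}0$ is $Y$. The remainder is $L$.

In each class we recover $\pi$, so $|\mathcal E|\le2|\mathcal M_B|$. By duality, $|\mathcal E|\le2|\mathcal M_A|$. Hence $|\mathcal E|\le|\mathcal M_A|+|\mathcal M_B|$.

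Summed over all orderings, the short chains contribute at most $d!\,(W_s-W_{s-1})+|\mathcal E|$ to $d!\,(|A|+|B|)$. Adding (5.1) gives
$$|A|+|B|\le W_{s-1}+W_s=W_{s-1}+W_{s+1}.\qquad∎$$

## 6. Grids and products with a chain

### Proof of Theorem C

By Theorem 3.1, we must show that $w(G)=W_{s-1}+W_{s+1}$.

*Lower bound.* Let $G_j$ be the set of elements of rank $j$. For $0\le j<R$, the set $G_j\cup G_{j+1}$ is connected. Indeed, any two elements of $G_j$ are joined by moves $x\mapsto x+e_i-e_{i'}$ within $G_j$, and each move passes through $x+e_i\in G_{j+1}$. Also, each element of $G_{j+1}$ covers an element of $G_j$. Therefore
$$(G_{s-1},\,G_{s+1};\ G_{s-1}\cup G_s,\ G_s\cup G_{s+1})$$
is a witness of size $W_{s-1}+W_{s+1}$.

*Upper bound.* Let $(A,B;I,J)$ be a full witness. The sets $A$ and $B$ are antichains by (W2).

Suppose first that $|I|,|J|\ge2$. Each $a\in A$ is minimal in the connected set $I$, so $a<y$ for some $y\in I$. By (W1) and (W2), $y\notin{\uparrow}B$. Hence an upper cover $y'\le y$ of $a$ lies outside ${\uparrow}B$. The dual statement holds for $B$, so Theorem 5.1 gives the bound.

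Otherwise we may assume by duality that $I=\{x\}$. Then $|A|\le1$, and every element of $B$ covers $x$ by Lemma 2.1(3). So the size is at most $d+1$.

* If $R\ge3$, then $1\le s+1\le R-1$. The rank numbers are symmetric and unimodal, by the chain decomposition above. So $W_{s+1}\ge W_1=d$ and $W_{s-1}\ge1$, and the bound follows.
* If $R=2$, the required bound is $2$, and only $G=[2]^2$ needs checking. Size $3$ would force $A$ to consist of the bottom element and $B$ of the two middle elements. Then (W1) and (W2) give $J=B$, which is disconnected. ∎

### Proof of Theorem D

In any witness, $A$ and $B$ are antichains. So $w(P)\le2\,\mathrm{width}(P)$, which gives the first assertion. Since $Q\times[m]$ is a union of $|Q|$ chains, $\delta(Q\times[m])\le2|Q|-2$.

Let $m\ge2h$ and identify $[m]$ with $\{1,\dots,m\}$. For $q\in Q$, let $\alpha(q)\in\{1,\dots,h\}$ be the number of elements in a longest chain with least element $q$. The function $\alpha$ is strictly order-reversing. Put
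$$A=\{(q,\alpha(q)):q\in Q\},\qquad B=\{(q,\alpha(q)+h):q\in Q\},$$
$$I=\{(q,t):\alpha(q)\le t<\alpha(q)+h\},\qquad J=\{(q,t):\alpha(q)<t\le\alpha(q)+h\}.$$
The set $I$ contains $Q\times\{h\}$ and $J$ contains $Q\times\{h+1\}$, so both are connected. Conditions (W1) and (W3) are clear, and (W2) holds because $\alpha$ is strictly order-reversing. This witness has size $2|Q|$, so $\delta(Q\times[m])=2|Q|-2$.

For sharpness, let $h\ge2$. Let $Q$ consist of two $h$-element chains with one extra relation $u<v$, where $u$ is the bottom of the first chain and $v$ is the top of the second. Suppose that $Q\times[m]$ has a witness of size $2|Q|$. Then $A$ and $B$ are the graphs of strictly order-reversing functions $\alpha,\beta:Q\to[m]$. Since $I$ is connected and contains $A$, it contains a pair $(u,t)\le(v,t')$. By (W1) and (W2),
$$h\le\alpha(u)\le t\le t'<\beta(v)\le m-h+1.$$
Hence $m\ge2h$.

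Finally, let $Q$ be a grid with $|Q|\ge2$, so that its ranks are $0,\dots,h-1$. Rank $j$ of $Q\times[m]$ has at most $|Q|$ elements, with equality exactly when $h-1\le j\le m-1$. For $s=\lfloor(h+m-2)/2\rfloor$, both $s-1$ and $s+1$ lie in this range exactly when $m\ge h+2$. Theorem C now gives the last assertion for $m\ge2$, and the case $m=1$ follows from Theorem A. ∎
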